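\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\qq}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dv}{div}

\title[Partially dissipative systems in several dimensions]{Large time asymptotics for partially dissipative hyperbolic systems in several dimensions: boundaries, the complex Kalman condition and large entropy solutions}
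\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partially dissipative hyperbolic systems, hypocoercivity, Kalman rank condition, Korn inequality, entropy solutions}

\begin{document}

\begin{abstract}
We determine when a partially dissipative symmetric hyperbolic system is stabilized by its damping in a domain of $\R^d$. The Shizuta--Kawashima condition is not enough. Solutions in a bounded Lipschitz domain converge exponentially to a finite-dimensional space of steady states, for every dissipative boundary condition, if and only if the Kalman rank condition holds at all nonzero \emph{complex} frequencies. We also treat unbounded domains and variable coefficients, and obtain heat-like asymptotics in exterior domains of dimension $d\ge3$.

The proofs read the Kalman condition as ellipticity in space-time and require no regularity of the solution. As a result we also obtain the optimal rate $t^{-d/4}$ and the asymptotic profile for bounded entropy solutions of general balance laws in $\R^d$, $d\ge2$. The data may be arbitrarily large, under a nonlinear form of the Kalman condition which reduces to the classical one at small amplitude.
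\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the model}
We consider systems of balance laws in an open set $\Omega\subset\R^d$,
\begin{equation}\label{NL}
\pa_tU+\sum_{j=1}^d\pa_jF^j(U)=Q(U),\qquad (t,x)\in\R_+\times\Omega,
\end{equation}
together with their linearizations at the equilibrium $U=0$,
\begin{equation}\label{Lin}
\pa_tU+\sum_{j=1}^dA^j\pa_jU+BU=0 .
\end{equation}
The unknown $U=(U_1,U_2)$ has $n=n_1+n_2$ components, the matrices $A^j$ are real and symmetric, and only $U_2$ is damped:
\begin{equation}\label{BD}
B=\begin{pmatrix}0&0\\0&D\end{pmatrix},\qquad D=D^{T}\ge\kappa I,\quad\kappa>0 .
\end{equation}
We write $A(\xi)=\sum\xi_jA^j$, $A(\pa)=\sum A^j\pa_j$ and $\cL=\pa_t+A(\pa)$, and denote the blocks of $A^j$ by $A^j_{k,l}$. Solutions of linear problems may be complex-valued.

Two examples are the Euler system with friction,
\begin{equation}\label{Euler}
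\pa_t\rho+\dv m=0,\qquad \pa_tm+\dv\frac{m\otimes m}{\rho}+\nabla P(\rho)=-m,
\end{equation}
and the linearized Maxwell fluid in dimension $d\ge2$, whose stress $\sigma$ is symmetric and trace-free:
\begin{equation}\label{Maxwell}
\pa_t\rho+\dv v=0,\qquad \pa_tv+\nabla\rho=\dv\sigma,\qquad \pa_t\sigma+\sigma=\tfrac12(\nabla v+\nabla v^T)-\tfrac1d(\dv v)I .
\end{equation}

\subsection{Aims of the paper}
The general theory of \eqref{NL} concerns small smooth solutions in the whole space, where Fourier modes can be studied one at a time. Crin-Barat, Shou and Zuazua \cite{CSZ} proposed to go beyond this setting, and rebuilt the hypocoercive estimates in physical space on the real line. They left open the case of general systems in several dimensions, where their Lyapunov functional produces uncontrolled mixed derivatives \cite[Section 8]{CSZ}. They also named boundary value problems and space-dependent matrices as goals of their programme.

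We address these three questions. In the presence of a boundary the whole-space criterion turns out to be false, and we find the criterion that replaces it. Our estimates use only the weak form of the equations and the energy inequality. They therefore also apply to large discontinuous solutions of \eqref{NL}.

\subsection{Existing stability results}
For $\Omega=\R^d$ the relevant hypothesis is that of Shizuta and Kawashima \cite{SK}. Beauchard and Zuazua \cite{BZ} identified it with the Kalman rank condition
\begin{equation}\label{K}\tag{K}
\bigcap_{k=0}^{n-1}\ker BA(\xi)^k=\{0\}\qquad\text{for all }\xi\in\R^d\setminus\{0\}.
\end{equation}
Put $L(\xi)=-iA(\xi)-B$. Under \eqref{K} one has \cite{SK,BZ}
\begin{equation}\label{SKest}
|e^{tL(\xi)}|\le Ce^{-c\min(1,|\xi|^2)t},\qquad t\ge0,\ \xi\in\R^d .
\end{equation}
This dissipative structure underlies the global existence of small smooth solutions \cite{HN,Yong} and their convergence to a diffusion wave \cite{BHN}. Later work reaches critical regularity \cite{CBD}, characterizes the data that produce a given rate \cite{SXZ}, and allows time-dependent damping \cite{CSZhu}. These results concern small Lipschitz solutions in $\R^d$.

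In domains, decay is known for particular models, for instance the damped wave equation \cite{DS} and the system \eqref{Euler} \cite{PZ}. Localized damping on the line is studied in \cite{CDZ}. For discontinuous solutions of general systems, the results we know of are one-dimensional. Ruggeri and Serre \cite{RS} proved $L^2$ stability under perturbations of zero mass, and Dafermos constructed decaying solutions of small total variation, see e.g.\ \cite{Daf}. We know of no stability criterion for general systems in multi-dimensional domains, and of no decay theorem for their weak solutions when $d\ge2$.

Several of our tools are borrowed. The link between Korn-type inequalities and complex zeros of the symbol is due to Smith \cite{Smith}, and the negative-norm form of these inequalities to Ne\v cas \cite{Necas}. Space-time inequalities of this kind were brought into kinetic hypocoercivity in \cite{AAMN}. Complex ellipticity of a spatial operator has been used for the regularized 13-moment equations \cite{HLC}. Our nonlinear hypothesis is modelled on the quadratic conditions of Tartar \cite{Tartar} and \v Sver\'ak \cite{Sverak}. The splitting of frequencies in Section \ref{sec:nl} goes back to Schonbek \cite{Schonbek} and Wiegner \cite{Wiegner}.

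\subsection{Outline of the paper}
Section \ref{sec:main} states the results. Section \ref{sec:korn} proves a space-time Korn inequality and deduces the criterion for domains. Variable coefficients are treated in Section \ref{sec:var}, entropy solutions in Section \ref{sec:nl}, and exterior domains in Section \ref{sec:ext}. Section \ref{sec:open} lists open problems, and the appendix contains two technical lemmas.

\section{Main results and methodology}\label{sec:main}

\subsection{The complex Kalman condition}
We introduce the condition
\begin{equation}\label{KC}\tag{K$_\C$}
\bigcap_{k=0}^{n-1}\ker BA(\xi)^k=\{0\}\qquad\text{for all }\xi\in\C^d\setminus\{0\}.
\end{equation}
The intersection is the largest $A(\xi)$-invariant subspace of $\ker B$, so it is nonzero exactly when $\ker B$ contains an eigenvector of $A(\xi)$. Hence \eqref{KC} means that
\begin{equation}\label{ell}
\tau I+A(\xi)\ \text{ is injective on }\ker B\quad\text{for all }(\tau,\xi)\in\C^{1+d}\setminus\{0\},
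\end{equation}
and \eqref{K} means the same for real $(\tau,\xi)$.

A \emph{dissipative realization} of \eqref{Lin} in $\Omega$ is the generator $\cA$ of a strongly continuous semigroup on $L^2(\Omega;\C^n)$ such that every $U$ in its domain satisfies
\[
\cA U=-A(\pa)U-BU\ \text{ in }\mathcal D'(\Omega),\qquad \operatorname{Re}(A(\pa)U,U)_{L^2}\ge0 .
\]
The last quantity is the energy flux leaving $\Omega$. Thus every well-posed linear boundary condition that does not inject energy is allowed, whether it is characteristic, conservative or nonlocal. The solutions $U(t)=e^{t\cA}U_0$ satisfy
\begin{equation}\label{energy}
\|U(t)\|_{L^2}^2+2\kappa\int_0^t\|U_2\|_{L^2}^2\,ds\le\|U_0\|_{L^2}^2 .
\end{equation}
Let $\Pi$ be the orthogonal projection onto the space $\ker\cA$ of steady states.

We call $\Omega$ \emph{regular} if it is a union, with bounded overlap, of open sets $\omega_i$ of bounded diameter, each star-shaped with respect to a ball of fixed radius. Bounded Lipschitz domains, their exteriors, Lipschitz epigraphs and cylinders with bounded Lipschitz section are regular.

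\begin{theorem}\label{T1}
The following statements are equivalent.
\begin{itemize}
\item[(a)] The condition \eqref{KC} holds.
\item[(b)] In every bounded Lipschitz domain and for every dissipative realization, $\dim\ker\cA<\infty$ and there are $C,c>0$ such that $\|e^{t\cA}-\Pi\|\le Ce^{-ct}$.
\item[(c)] There is a bounded domain in which, for every dissipative realization, $\dim\ker\cA<\infty$ and each solution has a limit in $L^2$ as $t\to\infty$.
\end{itemize}
If they hold, then in every regular open set, bounded or not, $U(t)\to\Pi U_0$ in $L^2$. Moreover, for $U_0$ in the domain of $\cA$,
\begin{equation}\label{poly}
\|\pa_tU(t)\|_{L^2}\le C(1+t)^{-\frac1{2k}}\big(\|U_0\|_{L^2}+\|\cA U_0\|_{L^2}\big).
\end{equation}
Here $C$ is independent of the realization, and the integer $k\ge1$ depends only on the matrices. One has $k=1$ if $n_1=1$ or if all the blocks $A^j_{1,1}$ vanish.
\end{theorem}

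\begin{remark}\hfill
\begin{itemize}
\item The conditions \eqref{K} and \eqref{KC} coincide when $d=1$. They also coincide when $n_1=1$, since the obstruction is then the real linear system $A_{2,1}(\xi)=0$.

\item The Maxwell fluid satisfies \eqref{KC}. Suppose that $\xi\neq0$, $\tau\rho+\xi\cdot v=0$, $\tau v+\rho\xi=0$ and $\xi\otimes v+v\otimes\xi=\frac2d(\xi\cdot v)I$. If $\tau=0$, the right-hand side of the last equation vanishes. If $\tau\ne0$, its left-hand side has rank at most one. In both cases the two sides vanish, so $v=0$ and $\rho=0$.

\item The condition \eqref{K} is insufficient even for a local boundary condition in a half-plane. The real and imaginary parts of
\[
\pa_tv+\pa_1v+(\pa_1-i\pa_2)\sigma=0,\qquad \pa_t\sigma+(\pa_1+i\pa_2)v+\sigma=0
\]
form a system \eqref{Lin} satisfying \eqref{K}. In $\{x_2>0\}$, with the conservative condition $\sigma|_{x_2=0}=0$, it has the solution $v=(x_1-t+ix_2+i)^{-3}$, $\sigma=0$. This solution is smooth and integrable, and it travels without decay.

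\item The proof allows $D$ to be any bounded measurable function of $x$ satisfying \eqref{BD}.
\end{itemize}
\end{remark}

\emph{Strategy of proof of Theorem \ref{T1}.} By \eqref{ell}, the overdetermined system $\cL U=0$, $BU=0$ is elliptic in space-time, at complex frequencies as well as real ones. Its solutions then form a finite-dimensional space $\cP$ of polynomials. We prove that on space-time cylinders $G$,
\[
\inf_{p\in\cP}\|U-p\|_{L^2(G)}\le C\big(\|BU\|_{L^2(G)}+\|\cL U\|_{H^{-1}(G)}\big),
\]
with no boundary condition on $U$. For a solution, the right-hand side is controlled by the dissipated energy. This inequality takes the place of the Lyapunov functional, and no mixed derivatives arise.

\subsection{Variable coefficients and prescribed boundary conditions}
Let $\Omega$ be a bounded Lipschitz domain, and consider
\begin{equation}\label{Var}
S(x)\pa_tU+\sum_{j=1}^dA^j(x)\pa_jU+B(x)U=0 .
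\end{equation}
The matrices $S>0$ and $A^j$ are real, symmetric and Lipschitz on $\overline\Omega$, and $B\in L^\infty$. Put $\|U\|_S^2=\int_\Omega\langle SU,U\rangle$. Let $T(t)$ be a strongly continuous semigroup on $L^2(\Omega;\C^n)$ whose orbits solve \eqref{Var} and satisfy
\begin{equation}\label{energyvar}
\|U(t)\|_S^2+\int_0^t\|B_*U\|_{L^2}^2\,ds\le\|U_0\|_S^2
\end{equation}
for a matrix $B_*$ that is continuous on $\overline\Omega$.

We say that the boundary condition is \emph{local near} $x\in\pa\Omega$ if, near $x$, the boundary is $C^{1,1}$ and the orbits satisfy $\pi A(\cdot,\nu)U=0$. Here $\nu$ is the outer normal and $\pi$ is a Lipschitz family of orthogonal projections. The condition is meant weakly: \eqref{Var} can be integrated by parts, without boundary term, against $H^1$ functions $\phi$ that are supported near $x$, have compact support in time, and satisfy $\phi=\pi\phi$ on $\pa\Omega$. An \emph{undamped surface wave} at $x$ is a nonzero $w\in H^1(\R_+;\ker B_*(x))$ such that, for some real $(\tau,\xi)\ne0$ with $\xi\perp\nu$,
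\[
A(x,\nu)w'=i\big(\tau S(x)+A(x,\xi)\big)w,\qquad \pi(x)A(x,\nu)w(0)=0 .
\]

\begin{theorem}\label{T2}
Assume that $\tau S(x)+A(x,\xi)$ is injective on $\ker B_*(x)$ for all $x\in\overline\Omega$ and all real $(\tau,\xi)\neq0$. At each $x\in\pa\Omega$, assume one of the following:
\begin{itemize}
\item[(i)] the same injectivity holds for all complex $(\tau,\xi)\neq0$;
\item[(ii)] the boundary condition is local near $x$, and there is no undamped surface wave at $x$.
\end{itemize}
Then $T(t)$ is unitary on a finite-dimensional subspace $H_0$, and $\|T(t)U_0\|_S\le Ce^{-ct}\|U_0\|_S$ for all $U_0$ that are $S$-orthogonal to $H_0$.
\end{theorem}

\begin{remark}
The hypothesis in (ii) is sharp for the frozen half-space problem, since the dilates of one surface wave give undamped modes of arbitrarily high frequency. It holds automatically if the local boundary condition is strictly dissipative, meaning that it forces $\langle A(x,\nu)U,U\rangle>0$ unless $A(x,\nu)U=0$. Indeed, $\langle A(x,\nu)w,w\rangle$ is constant along a surface wave, hence zero. Since $A(x,\nu)$ is injective on $\ker B_*(x)$, this gives $w(0)=0$ and then $w=0$.
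\end{remark}

\emph{Strategy of proof of Theorem \ref{T2}.} Unlike a Lyapunov functional, the Korn inequality can be localized in space at the cost of compact errors. So we may freeze the coefficients.

\subsection{Large entropy solutions}
Let $\cK\subset\R^n$ be a compact neighbourhood of $0$, of arbitrary size. We make the following assumptions.
\begin{itemize}
\item[(H1)] $F^j$ and $Q$ are continuous on $\cK$, are $C^2$ near $0$, and vanish at $0$. Their differentials at $0$ are $A^j$ and $-B$. The first $n_1$ components of $Q$ vanish identically.
\item[(H2)] $\eta$ is continuous on $\cK$, positive on $\cK\setminus\{0\}$ and $C^3$ near $0$, with $\eta(U)=\frac12|U|^2+O(|U|^3)$.
\end{itemize}
An \emph{admissible solution} is a distributional solution of \eqref{NL}, weakly continuous from $[0,\infty)$ to $L^2(\Omega)$, such that $U$ and $U_0=U(0)$ take values in $\cK$ almost everywhere and $E(t)=\int_\Omega\eta(U(t))\,dx$ satisfies
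\begin{equation}\label{entropy}
E(t)+c_0\int_s^t\|Q(U)\|_{L^2}^2\le E(s)
\end{equation}
for $s=0$ and almost all $s>0$, and for almost all $t>s$. Here $c_0>0$ is fixed. For a dissipative entropy as in \cite{Yong}, (H1) and (H2) are normalizations and \eqref{entropy} is the integrated entropy inequality.

Let $Z(U)=(U,F^1(U),\dots,F^d(U))\in\R^{n\times(1+d)}$. Call a matrix $Z$ of this size \emph{singular} if $Z\zeta=0$ for some $\zeta\in\R^{1+d}\setminus\{0\}$. Our nonlinear Kalman condition is the following.
\begin{itemize}
\item[(H3)] There are a quadratic form $\qq$, nonpositive on singular matrices, and $C,c>0$ such that
\[
\qq(Z(U))+C|Q(U)|^2\ge c|U|^2\qquad\text{for all }U\in\cK .
\]
\end{itemize}
For $\mu\in\R^{n_1}$, let $\Gamma_\mu$ be the solution of \eqref{Lin} in $\R^d$ with datum $(2\pi)^{-d/2}e^{-|x|^2/2}(\mu,0)$. It is the linear diffusion wave of mass $\mu$.

\begin{theorem}\label{T3}
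Let $\Omega=\R^d$ with $d\ge2$, and assume \textup{(H1)--(H3)}. Every admissible solution with $U_0\in L^1$ satisfies
\begin{equation}\label{asym}
\|U(t)\|_{L^2(\Omega)}\le C(1+t)^{-\frac d4},\qquad \lim_{t\to\infty}t^{\frac d4}\|U(t)-\Gamma_\mu(t)\|_{L^2(\Omega)}=0,
\end{equation}
where $\mu=\int U_{1,0}\,dx$. The rate is exact when $\mu\ne0$. The condition \textup{(H3)} implies \eqref{K}, and it follows from \eqref{K} when $\cK$ is small enough.
\end{theorem}

\begin{remark}\hfill
\begin{itemize}
\item For small smooth solutions, \eqref{asym} is due to \cite{BHN}, with a rate for the error. Theorem \ref{T3} allows shocks, and even the solutions built by convex integration, provided that they satisfy \eqref{entropy}. It does not assert that admissible solutions exist for given data.

\item Large amplitudes require some global hypothesis. The system
\[
\pa_tu+\dv(v\cos u-w\sin u)=0,\quad \pa_tv+\nabla\sin u=-v,\quad \pa_tw+\nabla\cos u=-w
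\]
has the entropy $\frac12|U|^2$ and satisfies \eqref{K} at every equilibrium. Yet $u=2\pi\mathbf 1_{\{|x|<1\}}$, $v=w=0$ is a steady entropy solution.

\item For \eqref{Euler} near $(\bar\rho,0)$, (H3) holds on every set $\{0\le\rho\le\rho_*,\ |m|\le u_*\rho\}$, vacuum included. It suffices that $P'(\bar\rho)>0$ and $(\rho-\bar\rho)(P(\rho)-P(\bar\rho))>0$ for $\rho\neq\bar\rho$. To see this, write $Z=\left(\begin{smallmatrix}a&b^T\\ b'&pI+\Sigma\end{smallmatrix}\right)$ with $\operatorname{tr}\Sigma=0$. Eliminating $\tau$ from $Z\zeta=0$ gives $ap\le|b||b'|+|a||\Sigma|$. So one can take $\qq=ap-\eps a^2-C_\eps(|b|^2+|b'|^2+|\Sigma|^2)$ with $\eps$ small. Linear changes of unknown preserve (H3).
\end{itemize}
\end{remark}

\emph{Strategy of proof of Theorem \ref{T3}.} We integrate $\qq$ over the spatial increments of $Z(U)$. This shows that the oscillation of $U$ on large scales $R$ is controlled by $R^2$ times the entropy. The remaining low frequencies are estimated by Duhamel's formula. The monotonicity of $E$ turns time averages into bounds at each time.

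\subsection{Exterior domains}

\begin{theorem}\label{T4}
Let $d\ge3$, let $\Omega$ be a connected Lipschitz domain with compact complement, and assume \eqref{KC}. Let $U_0\in L^1\cap L^2$, and let $U$ be one of the following:
\begin{itemize}
\item[(i)] the solution of \eqref{Lin} given by any dissipative realization;
\item[(ii)] an admissible solution of \eqref{NL}, under \textup{(H1)--(H2)}, with $\|U\|_{L^\infty(\R_+\times\Omega)}\le\delta$, where $\delta>0$ is small and depends only on the system and on $\Omega$.
\end{itemize}
Then \eqref{asym} holds for some $\mu$, which may be complex in case \textup{(i)}.
\end{theorem}

In (ii), the only boundary condition is the inequality \eqref{entropy}.

\emph{Strategy of proof of Theorem \ref{T4}.} We continue $U$ into the obstacle by its best approximations in $\cP$. By the Korn inequality, the extension solves the whole-space system up to errors controlled by the dissipation.

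\subsection{Conclusions}
The Kalman condition is an ellipticity condition in space-time. Real ellipticity governs the interior, complex ellipticity governs the boundary, and a quadratic form of ellipticity governs large solutions. The proof of Theorem \ref{T1} takes place in physical space. In the other proofs we use the Fourier transform for the constant-coefficient steps.

\section{Proof of Theorem \ref{T1}}\label{sec:korn}

\subsection{A space-time Korn inequality}
In this subsection $\cL=\sum_{j=0}^dM^j\pa_j$, where $\pa_0=\pa_t$, and $M^j$, $B$ are arbitrary constant matrices. We assume that the symbol $M(\zeta)=\sum\zeta_jM^j$ is injective on $\ker B$ for all $\zeta\in\C^{1+d}\setminus\{0\}$. Let $\cP$ be the space of polynomials $p$ with $\cL p=0$ and $Bp=0$. It is invariant under translations.

\begin{proposition}\label{korn}
There is $N\ge1$ such that every solution of $\cL p=0$, $Bp=0$ in a connected open set is a polynomial of degree less than $N$. Let $G\subset\R^{1+d}$ be an open set of diameter at most $\ell$, star-shaped with respect to a ball $\BB$ of radius $r$. Let $\theta\in C_c^\infty(\BB)$ be a translate of a fixed function of integral one. Then for all $V\in L^2(G)$,
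\begin{align}
\|V\|_{L^2(G)}&\le C\Big(\|BV\|_{L^2(G)}+\|\cL V\|_{H^{-1}(G)}+\sum_{|\beta|<N}\Big|\int V\pa^\beta\theta\Big|\Big),\label{korn1}\\
\inf_{p\in\cP}\|V-p\|_{L^2(G)}&\le C\big(\|BV\|_{L^2(G)}+\|\cL V\|_{H^{-1}(G)}\big),\label{korn2}
\end{align}
where $C$ depends on $G$ only through $r$ and $\ell$. The inequality \eqref{korn2} also holds when $G$ is the product of a bounded interval and a bounded Lipschitz domain.
\end{proposition}

\begin{proof}
The component of $V$ orthogonal to $\ker B$ is bounded by $C|BV|$, and $\cL$ maps $L^2$ to $H^{-1}$. So we may assume that $V$ takes values in $\ker B$, and that $\ker B\ne\{0\}$.

Let $\mathcal E(\zeta)$ be the restriction of $M(\zeta)$ to $\ker B$. Its maximal minors are homogeneous polynomials whose only common complex zero is $0$. By the Nullstellensatz, the ideal they generate contains all monomials of some degree $N$. By Cramer's rule, each minor times the identity is a left polynomial multiple of $\mathcal E(\zeta)$. Hence there are homogeneous operators $R_\alpha(\pa)$ of order $N-1$ such that
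\begin{equation}\label{null}
\pa^\alpha V=R_\alpha(\pa)\cL V,\qquad|\alpha|=N .
\end{equation}
This proves the first assertion.

Let $\phi\in C_c^\infty(G)$. Applying Lemma \ref{bog} $N$ times, we write
\[
\phi=\sum_{|\alpha|=N}\pa^\alpha\psi_\alpha+\sum_{|\beta|<N}c_\beta\,\pa^\beta\theta,\qquad\psi_\alpha\in C_c^\infty(G),\quad\|\psi_\alpha\|_{H^N}+|c_\beta|\le C\|\phi\|_{L^2}.
\]
Testing $V$ against $\phi$ and using \eqref{null} gives \eqref{korn1}.

Suppose that \eqref{korn2} failed for $G=\BB$. There would be unit vectors $V_m\perp\cP$ in $L^2(\BB)$ for which its right-hand side tends to zero. Their weak limit points lie in $\cP\cap\cP^\perp=\{0\}$, which contradicts \eqref{korn1}. For general $G$, choose $p$ optimal on $\BB$ and apply \eqref{korn1} to $V-p$. This gives \eqref{korn2} with a uniform constant.

Finally, a bounded Lipschitz cylinder is a finite union of sets that are star-shaped with respect to balls. We sum \eqref{korn1} over them and repeat the argument by contradiction.
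\end{proof}

\subsection{Exponential convergence}
Assume \eqref{KC}, and return to $\cL=\pa_t+A(\pa)$. Let $\Omega$ be bounded and Lipschitz, and put $G=(0,1)\times\Omega$. A solution satisfies $\cL U=-BU$. Let $KU_0$ be the orthogonal projection of $U$ onto $\cP$ in $L^2(G)$. By \eqref{energy} and \eqref{korn2},
\[
\|U(1)\|_{L^2}^2\le\|U\|_{L^2(G)}^2\le C\big(\|U_0\|_{L^2}^2-\|U(1)\|_{L^2}^2\big)+\|KU_0\|_{L^2(G)}^2 .
\]
The operator $K$ has finite rank, so Lemma \ref{qc} applies. An orbit starting in $H_0$ has $U_2=0$ by \eqref{energy}. It therefore belongs to $\cP$, and being bounded in time it is stationary. Thus $H_0=\ker\cA$, and (a) implies (b). Clearly (b) implies (c).

\subsection{Necessity}
Suppose that \eqref{KC} fails, and let $\Omega$ be any bounded domain. There are $\xi\in\C^d\setminus\{0\}$, $\tau\in\C$ and $z\in\ker B\setminus\{0\}$ with $(\tau I+A(\xi))z=0$. After multiplying $(\tau,\xi)$ by a constant, we have $\tau\in\{0,1\}$. If $\tau=1$, let $\mathcal V$ be spanned by $e^{i\xi\cdot x}z$. If $\tau=0$, let $\mathcal V$ be spanned by the functions $(\xi\cdot x)^mz$, $m\ge0$. In both cases $A(\pa)V=-i\tau V$ and $BV=0$ on $\mathcal V$.

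It follows that $\operatorname{Re}(A(\pa)U,U)=0$ for $U\in C_c^\infty(\Omega)+\mathcal V$. By Phillips' theorem \cite{Phillips}, every densely defined dissipative operator on a Hilbert space extends to the generator of a contraction semigroup. Let $\cA_0$ be such an extension of $-A(\pa)$ from $C_c^\infty(\Omega)+\mathcal V$.

Take $U$ in the domain of $\cA_0$ and $\phi\in C_c^\infty(\Omega)$. The function $s\mapsto\operatorname{Re}(\cA_0(U+s\phi),U+s\phi)$ on $\C$ is real-affine and nonpositive, hence constant. This gives $(\cA_0U,\phi)=(U,A(\pa)\phi)$, so $\cA=\cA_0-B$ is a dissipative realization. It satisfies $\cA V=i\tau V$ on $\mathcal V$. So either it has a nonconstant periodic solution or its kernel is infinite-dimensional. Thus (c) implies (a).

\subsection{Unbounded domains}
Let $k\ge1$ be the least integer such that $\pa_t^k$ annihilates $\cP$. If all $A^j_{1,1}$ vanish, the first block of $\cL p=0$ reads $\pa_tp_1=0$. If $n_1=1$, the entries of $\mathcal E(\zeta)$ are linear forms with no common zero except $0$, so $\cP$ consists of constants. In both cases $k=1$.

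Let $U_0$ be in the domain of $\cA^k$, and put $W=\pa_t^kU=e^{t\cA}\cA^kU_0$. Proposition \ref{korn} applies with uniform constants to the sets $G=(m,m+1)\times\omega_i$. For every $p\in\cP$,
\[
\int W\pa^\beta\theta=(-1)^k\int(U-p)\,\pa_t^k\pa^\beta\theta .
\]
Using \eqref{korn1} for $W$ and \eqref{korn2} for $U$, we obtain $\|W\|_{L^2(G)}\le C\|(W_2,U_2)\|_{L^2(G)}$. We sum the squares over $m$ and $i$ and use \eqref{energy}. Since $\|W(t)\|_{L^2}$ is nonincreasing,
\[
t\|W(t)\|_{L^2}^2\le\int_0^\infty\|W\|_{L^2}^2\le C\big(\|U_0\|_{L^2}^2+\|\cA^kU_0\|_{L^2}^2\big).
\]
Put $J=\cA(1-\cA)^{-1}=(1-\cA)^{-1}-1$. Taking $U_0=(1-\cA)^{-k}f$ gives $\|J^ke^{t\cA}\|\le C(1+t)^{-1/2}$. The operator $J$ generates a contraction semigroup. The Landau--Kolmogorov inequality for $s\mapsto e^{sJ}g$ on $\R_+$ therefore gives $\|Jg\|\le C_k\|g\|^{1-1/k}\|J^kg\|^{1/k}$. Hence $\|Je^{t\cA}\|\le C(1+t)^{-1/(2k)}$, which is \eqref{poly}.

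In particular $e^{t\cA}\to0$ strongly on the range of $\cA$. For the generator of a contraction semigroup $\ker\cA^*=\ker\cA$, so this range is dense in $(\ker\cA)^\perp$. Thus $U(t)\to\Pi U_0$. \qed

\section{Variable coefficients: proof of Theorem \ref{T2}}\label{sec:var}

\subsection{The half-space estimate}
Let $\HH=\{(t,x):x_d>0\}$. Let $\cL_0=\sum_{j=0}^dM^j\pa_j$ have constant symmetric coefficients, let $B_0$ be a matrix, and let $\pi_0$ be an orthogonal projection. Put $X_\HH=\{\psi\in H^1(\HH):\psi=\pi_0\psi\text{ on }\pa\HH\}$.

\begin{lemma}\label{half}
Assume that $M(\zeta)$ is injective on $\ker B_0$ for real $\zeta\neq0$, and that there is no undamped surface wave. Then for all $V\in L^2(\HH)$ supported in a fixed bounded set,
\[
\|V\|_{L^2}\le C\|B_0V\|_{L^2}+C\sup\big\{|(V,\cL_0\psi)|:\psi\in X_\HH,\ \|\psi\|_{H^1}\le1\big\}.
\]
\end{lemma}

\begin{proof}
As before, we may assume that $B_0V=0$. For $\zeta'\in\R^d\setminus\{0\}$ put $L_{\zeta'}=iM(\zeta',0)+M^d\pa_y$, and let $X_1=\{\phi\in H^1(\R_+):\phi(0)=\pi_0\phi(0)\}$. We claim that, uniformly in $\zeta'$,
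\begin{equation}\label{ode}
\|w\|_{L^2}\le C\sup_{\phi\in X_1\setminus\{0\}}\frac{|(w,L_{\zeta'}\phi)|}{(|\zeta'|^2\|\phi\|_{L^2}^2+\|\phi'\|_{L^2}^2)^{1/2}},\qquad w\in L^2(\R_+;\ker B_0).
\end{equation}
By scaling we may take $|\zeta'|=1$. If the claim fails, compactness of the sphere gives one $\zeta'$ and unit vectors $w_m\rightharpoonup w$ for which the supremum tends to zero. Then $L_{\zeta'}w=0$. Since $M^d$ is injective on $\ker B_0$, we have $w\in H^1$, and then $\pi_0M^dw(0)=0$. There is no surface wave, so $w=0$.

Consequently $w_m\to0$ in $H^{-1}(0,2)$. Also $L_{\zeta'}w_m\to0$ in $H^{-1}(\R_+)$, so $w_m'\to0$ in $H^{-1}(0,2)$. Hence $w_m\to0$ in $L^2(0,2)$. Let $\varphi$ be smooth, zero on $(-\infty,\frac12]$ and one on $[1,\infty)$. Then $L_{\zeta'}(\varphi w_m)\to0$ in $H^{-1}(\R)$. Since $|M(\zeta',\zeta_d)z|\ge c(1+|\zeta_d|)|z|$ on $\ker B_0$, Plancherel's theorem gives $\varphi w_m\to0$ in $L^2$. This contradiction proves \eqref{ode}.

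Let $\sigma$ be the supremum of $|(V,\cL_0\psi)|$ over $\psi\in X_\HH$ with $\|\nabla_{t,x}\psi\|_{L^2}\le1$. By the Riesz theorem, $(V,\cL_0\psi)=(g,\nabla_{t,x}\psi)$ on $X_\HH$ for some $g$ with $\|g\|_{L^2}\le\sigma$. Take the Fourier transform in the tangential variables. For almost every $\zeta'$, \eqref{ode} gives $\|\widehat V(\zeta',\cdot)\|_{L^2}\le C\|\widehat g(\zeta',\cdot)\|_{L^2}$. So $\|V\|_{L^2}\le C\sigma$.

Finally, let $\varphi$ now be a cutoff equal to one near the fixed bounded set. Let $\bar\psi$ be the mean of the trace of $\psi$ over a fixed disc in $\pa\HH$. Replacing $\psi$ by $\varphi(\psi-\bar\psi)\in X_\HH$ does not change $(V,\cL_0\psi)$. By Poincar\'e's inequality, $\|\varphi(\psi-\bar\psi)\|_{H^1}\le C\|\nabla_{t,x}\psi\|_{L^2}$. The lemma follows.
\end{proof}

\subsection{Freezing the coefficients}
Put $G=(0,1)\times\Omega$ and $\cL=S\pa_t+\sum A^j\pa_j$. Fix $x_0\in\overline\Omega$, and let $\cL_0$ be $\cL$ frozen at $x_0$. For $V$ supported in $G$ with $x$ near $x_0$, we have
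\begin{equation}\label{frozen}
\|V\|_{L^2}\le C(x_0)\Big(\|B_*(x_0)V\|_{L^2}+\sup_{\psi\in X,\ \|\psi\|_{H^1}\le1}\big(|(V,\cL_0\psi)|+|(V,\psi)|\big)\Big),
\end{equation}
where the space $X$ is chosen as follows.
\begin{itemize}
\item If $x_0\in\Omega$, take $X=H^1(\R^{1+d})$ and use Plancherel's theorem.
\item In case (i), take $X=H^1_0(G)$ and sum \eqref{korn1} over a finite cover of $G$.
\item In case (ii), flatten the boundary by a $C^{1,1}$ map whose differential at $x_0$ is a rotation. The coefficients remain symmetric and Lipschitz. Take $X=X_\HH$ and use Lemma \ref{half}.
\end{itemize}
In the first two cases put $Y=I$. In the third put $Y=\pi\pi(x_0)+(I-\pi)(I-\pi(x_0))$, with $\pi$ extended independently of $x_d$. Then $Y$ is Lipschitz, $Y(x_0)=I$, and $Y$ maps the range of $\pi(x_0)$ into that of $\pi$.

Take $\vartheta\in C_c^\infty(0,1)$ equal to one on $[\frac13,\frac23]$, and a smooth $\varphi(x)$ supported within distance $\eps$ of $x_0$. Let $U$ be an orbit and $V=\vartheta\varphi U$. For $\psi\in X$, the function $\vartheta\varphi Y\psi$ is an admissible test function for \eqref{Var}. Therefore $(V,\cL(Y\psi))=(m_1U,\psi)$, where $m_1$ is a bounded matrix function with bounded support, independent of $U$. The coefficients of $\nabla_{t,x}\psi$ in $\cL(Y\psi)-\cL_0\psi$ are $O(\eps)$ on the support of $V$. So, with $m_2$ of the same kind as $m_1$,
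\[
|(V,\cL_0\psi)|\le C\eps\|V\|_{L^2}\|\psi\|_{H^1}+|(m_2U,\psi)| .
\]
Also $\|B_*(x_0)V\|_{L^2}\le C_\varphi\|B_*U\|_{L^2(G)}+o(1)\|V\|_{L^2}$ as $\eps\to0$. For small $\eps$, the terms in $\|V\|_{L^2}$ are absorbed in \eqref{frozen}. By Rellich's theorem, the maps $U\mapsto(m_2U,\cdot)$ and $U\mapsto(V,\cdot)$ are compact from $L^2(G)$ to $X'$.

We sum over a finite partition of unity and use \eqref{energyvar}. This gives a compact operator $K$ such that
\[
\|U(1)\|_S^2\le3\int_{1/3}^{2/3}\|U\|_S^2\le C\big(\|U_0\|_S^2-\|U(1)\|_S^2\big)+\|KU_0\|^2 .
\]
Lemma \ref{qc} concludes the proof. \qed

\section{Entropy solutions: proof of Theorem \ref{T3}}\label{sec:nl}

We modify $E$ on a null set so that it is nonincreasing and right-continuous for $t>0$. Then \eqref{entropy} holds for all $s<t$. By (H2) and weak continuity, $\|U(t)\|_{L^2}^2\le CE(t)$ for all $t$, and $E(t)\le C\|U(t)\|_{L^2}^2$ for almost all $t$. Put
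\[
\cN^0(U)=Q(U)+BU,\qquad \cN^j(U)=F^j(U)-A^jU,\qquad\cN=(\cN^0,\dots,\cN^d).
\]
Then $|\cN(U)|\le C|U|^2$ on $\cK$, and the first block of $\cN^0$ vanishes. We use $\widehat V(\xi)=\int e^{-ix\cdot\xi}V\,dx$ and $\Delta_hV=V(\cdot+h)-V$. With $\BB_R=\{|h|<R\}$, we set
\begin{equation}\label{osc}
[V]_R^2=\frac1{|\BB_R|}\int_{\BB_R}\|\Delta_hV\|_{L^2}^2\,dh\ \sim\ \int\min(1,R^2|\xi|^2)|\widehat V|^2\,d\xi .
\end{equation}

\subsection{The quadratic form}
Let $Z'z=(z,A^1z,\dots,A^dz)$ be the differential of $Z$ at $0$.

\begin{lemma}\label{form}
The condition \eqref{K} holds if and only if some quadratic form $\qq$, nonpositive on singular matrices, satisfies
\begin{equation}\label{linq}
\qq(Z'z)+C|Bz|^2\ge c|z|^2,\qquad z\in\R^n .
\end{equation}
\end{lemma}

\begin{proof}
For $\zeta=(\tau,\xi)$ we have $(Z'z)\zeta=(\tau I+A(\xi))z$. So \eqref{K} says that the subspace $Z'(\ker B)$ contains no nonzero singular matrix. This follows from \eqref{linq}. Conversely, assume \eqref{K}, and let $\varpi$ be the orthogonal projection onto this subspace. The singular matrices form a closed cone, so $|\varpi Z|^2\le C_1|Z-\varpi Z|^2$ on this cone. Take $\qq(Z)=|\varpi Z|^2-C_1|Z-\varpi Z|^2$.
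\end{proof}

The inequality \eqref{linq} is the second-order expansion of (H3) at $0$, and it implies (H3) near $0$. This proves the last assertion of Theorem \ref{T3}.

\begin{lemma}\label{cc}
Let $\qq$ be nonpositive on singular matrices. Let $Z=(V,\Phi^1,\dots,\Phi^d)$ and $f$ belong to $L^2((s,t)\times\R^d)$. Assume that $V$ is weakly continuous from $[s,t]$ to $L^2$ and that $\pa_tV+\sum\pa_j\Phi^j=f$. Then for all $\eps>0$ and $h\in\R^d$,
\[
\int_s^t\!\!\int\qq(\Delta_hZ)\le\eps\int_s^t\|\Delta_hZ\|_{L^2}^2+C_\eps|h|^2\int_s^t\|f\|_{L^2}^2+C_\eps|h|\big(\|V(s)\|_{L^2}^2+\|V(t)\|_{L^2}^2\big).
\]
\end{lemma}

\begin{proof}
Extend $Z$ and $f$ by zero in time. The space-time divergence of $Z$ is then $f+\delta_s\otimes V(s)-\delta_t\otimes V(t)$. Let $\widetilde Z(\zeta)$ and $\widetilde f(\zeta)$ be the space-time Fourier transforms of $\Delta_hZ$ and $f$, with $\zeta=(\tau,\xi)$. Then
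\[
|\widetilde Z\zeta|\le|e^{ih\cdot\xi}-1|\big(|\widetilde f(\zeta)|+|\widehat V(s,\xi)|+|\widehat V(t,\xi)|\big).
\]
The real and imaginary parts of $\widetilde Z-|\zeta|^{-2}(\widetilde Z\zeta)\otimes\zeta$ are singular. Hence
\[
\qq(\operatorname{Re}\widetilde Z)+\qq(\operatorname{Im}\widetilde Z)\le\eps|\widetilde Z|^2+C_\eps|\zeta|^{-2}|\widetilde Z\zeta|^2 .
\]
We integrate in $\zeta$ and apply Plancherel's theorem. It remains to note that $|e^{ih\cdot\xi}-1|^2|\zeta|^{-2}\le|h|^2$ and $\int_\R|e^{ih\cdot\xi}-1|^2|\zeta|^{-2}\,d\tau\le2\pi|h|$.
\end{proof}

\subsection{Control of the oscillations}

\begin{lemma}\label{high}
Under the hypotheses of Theorem \ref{T3}, there is $R_0\ge1$ such that for $R\ge R_0$ and $0\le s<t$,
\begin{equation}\label{highest}
\int_s^t[U]_R^2\le CR^2\big(E(s)-E(t)\big)+CR\,E(s).
\end{equation}
\end{lemma}

\begin{proof}
We claim that for some $\delta_0>0$ and all $U,U'\in\cK$,
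\begin{equation}\label{pointwise}
\qq(Z(U)-Z(U'))+C|Q(U)-Q(U')|^2\ge c|Z(U)-Z(U')|^2-C\mathbf 1_{\{|U|>\delta_0,\ |U'|>\delta_0\}} .
\end{equation}
If $|U|,|U'|\le\delta_1$ with $\delta_1$ small, this follows from \eqref{linq}. Suppose next that $|U|\ge\delta_1$ and $|U'|\le\delta_0$, with $\delta_0\le\delta_1$ small enough. Then the left-hand side has a positive lower bound, by (H3) and uniform continuity, and $Z$ is bounded. The same holds with $U$ and $U'$ exchanged. In the remaining case the indicator equals one and all the terms are bounded. This proves the claim.

Let $\Sigma=\{x:|U|>\delta_0\}$, a set that depends on time. We combine \eqref{pointwise}, Lemma \ref{cc} with $\eps$ small, and \eqref{entropy}:
\[
\int_s^t\|\Delta_hU\|_{L^2}^2\le C(1+|h|^2)\big(E(s)-E(t)\big)+C|h|E(s)+C\int_s^t|\Sigma\cap(\Sigma-h)| .
\]
Now average over $h\in\BB_R$. The average of $|\Sigma\cap(\Sigma-h)|$ is at most $|\Sigma|^2/|\BB_R|$, and $|\Sigma|\le CE(0)$.

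Let $U^R(x)$ be the mean of $U$ over $x+\BB_R$. For large $R$ we have $|U^R|\le|\BB_R|^{-1/2}\|U\|_{L^2}\le\delta_0/2$. Hence $\delta_0^2|\Sigma|/4\le\|U-U^R\|_{L^2}^2\le[U]_R^2$. The averaged last term is thus at most $CE(0)R^{-d}\int_s^t[U]_R^2$, and it is absorbed when $R$ is large.
\end{proof}

\subsection{Time-decay estimates}\label{sub:decay}
The rest of this section will also serve for Theorem \ref{T4}. For Theorem \ref{T3}, put $\chi=1$ and $b=0$. For Theorem \ref{T4}, fix a ball $\BB_*$ containing $\R^d\setminus\Omega$ in its interior, and put $\Omega_*=\Omega\cap\BB_*$. Take a smooth $\chi$ with values in $[0,1]$ that vanishes near $\R^d\setminus\Omega$ and satisfies $1-\chi\in C_c^\infty(\BB_*)$. Put $b(t)=\|U(t)\|_{L^2(\Omega_*)}$.

In both cases let $W=\chi U$, a function on $\R^d$. We shall use the bound
\begin{equation}\label{key}
\int_t^{2t}\Big(b^2+\int_{|\xi|\ge1/R}|\widehat W|^2\,d\xi\Big)\le CR^2E(t/2),\qquad t\ge4,\quad R\ge R_0 .
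\end{equation}
In the whole space it follows from \eqref{osc} and \eqref{highest}. In an exterior domain it is proved in Section \ref{sec:ext}.

\smallbreak\noindent$\bullet$ \emph{Step 1: Low frequencies.} With $f=\sum_j\pa_j\chi\,F^j(U)$, we have $\|f\|_{L^1}\le Cb$ and
\[
\cL W+BW=f+\chi\cN^0(U)-\sum_{j=1}^d\pa_j\big(\chi\cN^j(U)\big).
\]
The matrices $e^{tL(\xi)}$ are contractions. For $w=(0,w_2)$, Duhamel's formula gives $e^{tL}w=e^{-tB}w-i\int_0^te^{(t-s)L}A(\xi)e^{-sB}w\,ds$. Hence
\begin{equation}\label{green}
|e^{tL(\xi)}(0,w_2)|\le C(|\xi|+e^{-\kappa t})|w_2| .
\end{equation}
Since $\|\cN(U)\|_{L^1}\le CE$, we obtain
\begin{equation}\label{duhamel}
\Big|\widehat W(t)-e^{tL}\widehat W(0)-\int_0^te^{(t-s)L}\widehat f(s)\,ds\Big|\le C|\xi|\int_0^tE+C\int_0^te^{-\kappa(t-s)}E(s)\,ds .
\end{equation}
In particular $|\widehat W(t,\xi)|\le C(1+|\xi|\int_0^tE+\int_0^tb)$.

\smallbreak\noindent$\bullet$ \emph{Step 2: A recursive inequality.} By monotonicity, $tE(2t)\le C\int_t^{2t}(b^2+\|W\|_{L^2}^2)$. We split the frequencies at $|\xi|=1/R$, with $R^2=t/\lambda$, and use \eqref{key} and Step 1. For a large fixed $\lambda$ and all large $t$, this gives
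\begin{equation}\label{rec}
E(2t)\le2^{-d-1}E(t/2)+Ct^{-\frac d2}\Big(1+\frac1t\Big(\int_0^{2t}E\Big)^2+\Big(\int_0^{2t}b\Big)^2\Big).
\end{equation}
If the last term is $O(t^{-\beta})$ with $0<\beta\le d/2$, iteration gives $E(t)=O(t^{-\beta})$, because $4^\beta2^{-d-1}\le\frac12$.

\smallbreak\noindent$\bullet$ \emph{Step 3: The case $d\ge3$.} By \eqref{key}, $\int_t^{2t}b\le C(tE(t/2))^{1/2}$. Suppose that $E=O(t^{-\alpha})$ with $0\le\alpha<1$. Then $\int_0^tE=O(t^{1-\alpha})$ and $\int_0^tb=O(t^{(1-\alpha)/2})$, so \eqref{rec} gives $E=O(t^{-\alpha-1/2})$. Taking $\alpha=0$, $\frac12$, $\frac34$ in turn, we reach $E=O(t^{-5/4})$. Now $E$ and $b$ are integrable, and \eqref{rec} gives $E=O(t^{-d/2})$.

\smallbreak\noindent$\bullet$ \emph{Step 4: The case $d=2$.} Here $\Omega=\R^2$ and $b=0$. We first show that $E\to0$. Split the frequencies with $R^2=\Lambda t$, and use \eqref{highest} in place of \eqref{key}. Since $\int_0^{2t}E\le Ct$, we obtain
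\[
E(2t)\le C\Lambda\big(E(t)-E(2t)\big)+C(\Lambda/t)^{1/2}+C(\Lambda t)^{-1}+C\Lambda^{-2},
\]
with $C$ independent of $\Lambda\ge1$. Letting $t\to\infty$ and then $\Lambda\to\infty$ gives $E\to0$.

Hence $a(t)=t^{-1}\int_0^tE$ tends to zero. Put $e(t)=\sup_{s\le t}s^{3/4}E(s)$, so that $a(t)\le4t^{-3/4}e(t)$. By \eqref{rec}, for large $t$,
\[
(2t)^{3/4}E(2t)\le\big(\tfrac18\,4^{3/4}+Ca(2t)\big)e(2t)+C\le\tfrac12e(2t)+C .
\]
So $e$ is bounded, and $a^2=O(t^{-3/2})$. One more use of \eqref{rec} gives $E=O(t^{-1})$. This proves the first part of \eqref{asym}.

\subsection{The asymptotic profile}\label{sub:profile}
By Step 3, $\int_0^\infty\|f\|_{L^1}<\infty$. Put
\[
\mu=\int\chi U_{1,0}\,dx+\int_0^\infty\!\!\int f_1\,dx\,dt,\qquad\Gamma=\Gamma_\mu .
\]
By \eqref{SKest} and the damped equation for $\Gamma_2$, for $t\ge1$,
\begin{equation}\label{Gamma}
\|\Gamma\|_{L^2}\le Ct^{-\frac d4},\qquad\|\Gamma\|_{L^\infty}\le Ct^{-\frac d2},\qquad\|\nabla\Gamma\|_{L^2}+\|\Gamma_2\|_{L^2}\le Ct^{-\frac d4-\frac12}.
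\end{equation}

Fix $\lambda>0$, $s\ge0$ and $g\in L^1$. As $t\to\infty$,
\[
e^{(t-s)L(\xi)}\widehat g(\xi)-e^{tL(\xi)}\Big(\int g_1,0\Big)\to0\qquad\text{uniformly in }|\xi|^2\le\lambda/t .
\]
This follows from the continuity of $\widehat g$, from \eqref{green}, and from the bound $|e^{sL}w-w|\le Cs|\xi||w|$ for $w\in\ker B$. The right-hand side of \eqref{duhamel} also tends to zero on this set, since $E=O(t^{-1})$. By dominated convergence,
\begin{equation}\label{low}
\operatorname*{ess\,sup}_{|\xi|^2\le\lambda/t}|\widehat W(t,\xi)-\widehat\Gamma(t,\xi)|\to0\qquad\text{for every }\lambda .
\end{equation}
On $\{|\xi|^2\ge\lambda/t\}$, the squared $L^2$ norm of $\widehat\Gamma$ is at most $C\lambda^{-1}t^{-d/2}$, by \eqref{Gamma}. By \eqref{key}, the same holds for $\widehat W$ on average over $(t,2t)$. Since $\lambda$ is arbitrary, \eqref{low} yields
\begin{equation}\label{avg}
(\Gamma,W-\Gamma)_{L^2(\R^d)}=o(t^{-d/2}),\qquad\frac1t\int_t^{2t}\|U-\Gamma\|_{L^2(\Omega)}^2=o(t^{-d/2}).
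\end{equation}

It remains to remove the time average. For large $t$, $\Gamma$ is uniformly small. By (H2), the relative entropy $\eta(U|\Gamma)=\eta(U)-\eta(\Gamma)-\nabla\eta(\Gamma)\cdot(U-\Gamma)$ is then comparable to $|U-\Gamma|^2$ for all $U\in\cK$. Put $\Theta=E-\frac12\|\Gamma\|_{L^2(\R^d)}^2$. Expanding $\eta$ at $0$ and using \eqref{Gamma} and \eqref{avg}, we get for almost every $t$
\begin{equation}\label{rel}
\int_\Omega\eta(U|\Gamma)=\Theta-(\Gamma,W-\Gamma)_{L^2(\R^d)}+O(t^{-3d/4})=\Theta+o(t^{-d/2}).
\end{equation}
Since $E$ is nonincreasing, $\Theta'\le C\|\Gamma_2\|_{L^2}^2\le Ct^{-1-d/2}$ in the sense of distributions. Therefore, for $0<\eps<\frac12$,
\[
\Theta(t)\le\frac1{\eps t}\int_{(1-\eps)t}^t\Theta+C\eps t^{-d/2}\le o(t^{-d/2})+C\eps t^{-d/2},
\]
by \eqref{avg} and \eqref{rel}. As $\eps$ is arbitrary, \eqref{rel} gives the second part of \eqref{asym} outside a null set of times. Weak continuity extends it to all times.

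Finally, $y=e^{tL(\xi)}(\mu,0)$ satisfies $|y_2|\le C|\xi||\mu|$, so $\frac d{dt}|y|^2\ge-C|\xi|^2|\mu|^2$. Thus $|y|\ge|\mu|/2$ for $t|\xi|^2\le c$, and $\|\Gamma(t)\|_{L^2}\ge c|\mu|t^{-d/4}$ for $t\ge1$. \qed

\section{Exterior domains: proof of Theorem \ref{T4}}\label{sec:ext}

In case (i), the real and imaginary parts of $U$ together solve a doubled real system that still satisfies \eqref{KC}. We then take $\eta=\frac12|U|^2$, $Q(U)=-BU$, $\cN=0$ and $\delta=0$ below. In both cases $|\cN(U)|\le C\delta|U|$. By Sections \ref{sub:decay} and \ref{sub:profile}, it suffices to prove \eqref{key}. Fix $2\le s<t$ and put
\[
\cX=E(s-2)+\delta^2\int_s^tb^2 .
\]
Since $b^2\le CE$, \eqref{entropy} gives $\int_{s-2}^{t+2}(\|Q(U)\|_{L^2}^2+\delta^2b^2)\le C\cX$. The constants below are independent of $\delta$, $s$ and $t$.

\smallbreak\noindent$\bullet$ \emph{Step 1: Extension into the obstacle.} The set $\Omega_*$ is a bounded Lipschitz domain. For integers $m\ge1$, let $p_m$ be the orthogonal projection of $U$ onto $\cP$ in $L^2(G_m)$, where $G_m=(m-1,m+1)\times\Omega_*$. We have $\cL U=Q(U)-\sum\pa_j\cN^j(U)$ and $BU=\cN^0(U)-Q(U)$. So \eqref{korn2} gives
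\[
\|U-p_m\|_{L^2(G_m)}^2\le C\int_{m-1}^{m+1}\big(\|Q(U)\|_{L^2}^2+\delta^2b^2\big).
\]
Choose $\psi\in C_c^\infty(-1,1)$ whose integer translates sum to one, and put $P=\sum_m\psi(\cdot-m)p_m$, where $\psi$ acts on the time variable. Then $BP=0$, and $\cL P=\psi'(\cdot-m)(p_m-p_{m+1})$ for times in $[m,m+1]$. All norms on $\cP$ are equivalent, and $\cP$ is translation invariant. Hence
\begin{equation}\label{P}
\int_s^t\big(\|U-P\|_{L^2(\Omega_*)}^2+\|\cL P\|_{L^2(\BB_*)}^2\big)\le C\cX,\qquad\|P(\sigma)\|_{L^\infty(\BB_*)}^2\le C\int_{\sigma-2}^{\sigma+2}b^2\quad(\sigma\ge2).
\end{equation}
On $\R^d$ define $V=\chi U+(1-\chi)P$ and $\Phi^j=A^jV+\chi\cN^j(U)$. Then
\[
\pa_tV+\sum_j\pa_j\Phi^j=\chi Q(U)+(1-\chi)\cL P+\sum_j\pa_j\chi\,\big(A^j(U-P)+\cN^j(U)\big).
\]
By \eqref{P}, the squared norm of the right-hand side in $L^2((s,t)\times\R^d)$ is at most $C\cX$. Also $\|V(s)\|_{L^2}^2+\|V(t)\|_{L^2}^2\le C\cX$ and $BV=\chi\cN^0(U)-\chi Q(U)$.

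\smallbreak\noindent$\bullet$ \emph{Step 2: The whole-space estimate.} Take $\qq$ from Lemma \ref{form}. By \eqref{linq}, for every matrix $Y$,
\[
\qq(Z'z+Y)+C|Bz|^2\ge c|z|^2+c|Z'z+Y|^2-C|Y|^2 .
\]
We apply this to the increments of $(V,\Phi^1,\dots,\Phi^d)$ and use Lemma \ref{cc}:
\[
\int_s^t\|\Delta_hV\|_{L^2}^2\le C(1+|h|^2)\cX+C\int_s^t\|\Delta_h(\chi\cN(U))\|_{L^2}^2 .
\]
The last term vanishes in case (i). In case (ii), \eqref{P} gives $|V|\le C\delta$, and $\cN$ is $C\delta$-Lipschitz on this range. The difference $\chi\cN(U)-\cN(V)$ is supported in $\BB_*$ and bounded by $C\delta(|U|\mathbf 1_\Omega+|P|)$. The last term is therefore at most $C\delta^2\int_s^t\|\Delta_hV\|_{L^2}^2+C\cX$. For small $\delta$ we conclude that
\begin{equation}\label{Vest}
\int_s^t[V]_R^2\le CR^2\cX,\qquad R\ge1 .
\end{equation}

\smallbreak\noindent$\bullet$ \emph{Step 3: Local energy.} Since $d\ge3$, the function $|\xi|^{-2}$ is locally integrable. The Cauchy--Schwarz inequality and \eqref{osc} then give $\int_{|\xi|\le1}|\widehat V|\le C[V]_1$. Hence $\|V\|_{L^2(\BB_*)}\le C[V]_1$. In $\Omega_*$ we have $U-V=(1-\chi)(U-P)$. So \eqref{P} and \eqref{Vest} give $\int_s^tb^2\le C\cX$. For small $\delta$ this implies
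\[
\int_s^tb^2+\cX\le CE(s-2).
\]
Finally $V-W=(1-\chi)P$, so $\int_s^t\|V-W\|_{L^2}^2\le CE(s-2)$ by \eqref{P}. Together with \eqref{osc} and \eqref{Vest}, this proves \eqref{key} with $R_0=1$. \qed

\section{Extensions and open problems}\label{sec:open}
The following questions are not settled here.
\begin{enumerate}
\item[1.] \emph{Planar exterior domains.} Step 3 of Section \ref{sec:ext} fails for $d=2$. Theorem \ref{T1} still gives convergence in the linear case, but we have not obtained the sharp rate for integrable data.
\item[2.] \emph{Optimal exponents.} The exponent in \eqref{poly} is uniform over all regular sets and all boundary conditions. We do not claim that it is optimal for a given geometry.
\item[3.] \emph{Smooth solutions in domains.} Global existence for general quasilinear systems with a characteristic boundary requires higher-order estimates, which we do not provide.
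\item[4.] \emph{Large amplitudes near a boundary.} Removing the smallness in Theorem \ref{T4}(ii) calls for a nonlinear counterpart of \eqref{KC}, related to it as (H3) is to \eqref{K}.
\end{enumerate}

\section{Appendix}

\subsection{Technical lemmas}
The first lemma describes Bogovski\u\i's operator; see \cite[Section 3]{CM}.

\begin{lemma}\label{bog}
Let $\BB\subset\R^m$ be a ball, and let $\theta\in C_c^\infty(\BB)$ have integral one. There is a linear map $\mathcal T:C_c^\infty(\R^m)\to C_c^\infty(\R^m)^m$ with $\dv\mathcal T\phi=\phi-\theta\int\phi$ and the following property. Let $G$ be open, of diameter at most $\ell$, and star-shaped with respect to $\BB$. If $\phi\in C_c^\infty(G)$, then $\mathcal T\phi\in C_c^\infty(G)^m$ and $\|\mathcal T\phi\|_{H^{k+1}}\le C(k,\ell,\theta)\|\phi\|_{H^k}$ for all $k\ge0$.
\end{lemma}

The second is a standard compactness argument, which we include for completeness.

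\begin{lemma}\label{qc}
Let $T(t)$ be a strongly continuous contraction semigroup on a Hilbert space $H$. Let $K$ be a compact operator from $H$ to a Banach space, and assume that
\[
\|T(1)f\|^2\le C\big(\|f\|^2-\|T(1)f\|^2\big)+\|Kf\|^2,\qquad f\in H .
\]
Then $H_0=\{f:\|T(t)f\|=\|f\|\text{ for all }t\}$ is a finite-dimensional subspace on which $T(t)$ is unitary, and $T(t)$ decays exponentially on $H_0^\perp$.
\end{lemma}

\begin{proof}
The set $H_0$ is the common kernel of the nonnegative operators $I-T(t)^*T(t)$. On it $\|f\|\le\|Kf\|$, so it is finite-dimensional. It is invariant and $T(t)$ is isometric on it, hence unitary. Therefore $T(t)^*H_0=H_0$, and $H_0^\perp$ is invariant.

Suppose that $T(m)$ has norm one on $H_0^\perp$ for every integer $m$. Choose unit vectors $f_m\in H_0^\perp$ with $\|T(m)f_m\|\to1$. For each $t$ we have $\|T(t)f_m\|\to1$, so $(I-T(t)^*T(t))f_m\to0$. Every weak limit point of $(f_m)$ thus lies in $H_0\cap H_0^\perp=\{0\}$. Hence $Kf_m\to0$, which contradicts the hypothesis. So some $T(m)$ has norm less than one on $H_0^\perp$.
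\end{proof}

\end{document}
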